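# Exact and Spectrally Stable Dark-Bright Light-Matter Solitons at Arbitrarily Low Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polariton waveguides support sub-picojoule pulses that are bright in time and carry a dark notch in space. No exact solution of this kind has been known, and the bright stripe that hosts the notch is transversely unstable. Here we prove that, in the low-energy regime, a uniform slab has no exponentially localised dark-bright soliton. We then show that a uniform array of ridges with first- and second-neighbour coupling removes both the obstruction and the instability. For the lossless photon-exciton equations of the array we construct exact dark-bright solitons on an infinite background, as well as line solitons and light bullets. We prove that they are spectrally stable, with both polariton branches included. Their energy per ridge can be arbitrarily small.

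---

Strong coupling of guided photons to quantum-well excitons provides large dispersion and large nonlinearity in one structure. Tinkler *et al.* [1] used it to form temporal solitons at about 0.5 pJ. They also reported dark-bright spatio-temporal solitons, in which a $\pi$ phase step cuts a notch across a bright pulse. Their Maxwell-Lorentz model gives the temporal solitons in closed form, whereas the dark-bright states were identified through measurements and simulations over a finite length. Earlier theory of such states relied on a Hartree approximation [2]. Dark solitons on extended backgrounds have since been predicted in time [3] and observed in space [4].

The closest result to ours is that of Yulin and Zezyulin [5]. Using a long-wave expansion and numerics, they found that every bright stripe of this model that is stable in one dimension is unstable in the slab. This is a form of the Zakharov-Rubenchik instability [6]. They asked whether stable solitons localised in both directions can exist. In Kerr media, waveguide arrays support light bullets [7], and a lattice can stabilise a stripe that it pins in place [8]. A moving pulse cannot be pinned in this way, because its arrival time remains free.

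In this work we obtain exact dark-bright light-matter solitons and prove their spectral stability. We first show why the slab must be patterned, then construct the solitons in an array, and finally identify a range of couplings in which no mode grows. The same argument gives stable light bullets, which answers the question of Ref. [5] about bright solitons for patterned waveguides. All results are analytical, and the proofs are given in Methods.

Without losses, the model of Ref. [1] reads

$$i\partial_\xi u+\partial_x^2u+v=0,\qquad i\partial_\tau v+u-|v|^2v=0. \tag{1}$$

Here $u$ and $v$ are the scaled photon and exciton fields, $x$ is the scaled transverse coordinate, $\tau=\Delta(t-z/v_g)$ and $\xi=z/\ell$ with $\ell=v_g\Delta/\Omega_R^2$. The photon group velocity is $v_g$, the Rabi splitting is $2\Omega_R$, and $\Delta>0$ is a free frequency scale. For weak solitons, $\Delta$ is the detuning of the carrier below the exciton. A profile that depends on $y=\xi-\tau$ moves at velocity $\alpha_0v_g$, where $\alpha_0=\Delta^2/(\Delta^2+\Omega_R^2)$. Every velocity between $0$ and $v_g$ is therefore covered.

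The known temporal solitons [1,5] are $(U_\theta,V_\theta)e^{2ic\tau}$, with $c=\cos\theta$, $\sigma=\sin\theta$ and

$$U_\theta=\frac{\sqrt2\,\sigma e^{icy}}{\cosh(\sigma y-i\theta/2)},\qquad V_\theta=-i\partial_yU_\theta . \tag{2}$$

Their energy is $\int|U_\theta|^2dy=4\theta$. The spectral widths reported in Ref. [1] correspond to $\theta\approx0.2$. A dark-bright soliton would join two such stripes of different phase.

**Result 1 (slab).** *Let $0<\theta\le\pi/2$ and $\beta^2\le16c$. Suppose that $(U,V)(x-\beta\xi,y)e^{2ic\tau}$ solves Eq. (1) and that, for some $\eta>0$,*

$$\big|(U,V)(x,y)-e^{i\phi_\pm}(U_\theta,V_\theta)(y-y_\pm)\big|\le Ce^{-\eta(|x|+|y|)}\qquad(\pm x\ge0).$$

*Then $e^{i\phi_+}=e^{i\phi_-}$ and $y_+=y_-$.*

A steady, exponentially localised notch therefore carries neither a phase step nor a delay. This is compatible with the notch narrowing observed over a finite distance in Ref. [1]. The obstruction comes from oblique linear waves that are phase matched to the pulse, so we remove these waves by making the diffraction band narrow.

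We consider identical single-mode ridges, labelled by $n\in\mathbb Z$, in the tight-binding description:

$$i\partial_\xi u_n+h^2(\Gamma u)_n+v_n=0,\qquad i\partial_\tau v_n+u_n-|v_n|^2v_n=0, \tag{3}$$

$$(\Gamma u)_n=\varepsilon(u_{n+1}+u_{n-1})+r\varepsilon^2(u_{n+2}+u_{n-2}).$$

The physical first- and second-neighbour couplings are $C_1=\varepsilon h^2/\ell$ and $C_2=r\varepsilon^2h^2/\ell$. Their ratio can be adjusted by a zigzag arrangement [9]. We write $Y=hy$ and $Q=\sqrt2\,\mathrm{sech}\,Y$.

**Result 2 (existence).** *There is $\delta_0>0$ such that, for $0<\varepsilon,h<\delta_0$, $0\le r\le1$ and every pattern $s_n\in\{0,\pm1\}$, Eq. (3) has an exact solution*

$$(u_n,v_n)=h\,\big(Z_n(Y),W_n(Y)\big)\,e^{iy+i(2-h^2)\tau},$$

$$|Z_n-s_nQ|+|W_n-s_nQ|\le C(\varepsilon+h)e^{-|Y|/2}. \tag{4}$$

We call a ridge bright if $s_n\neq0$ and dark otherwise. A bright ridge carries energy $4h[1+O(\varepsilon+h)]$. Three patterns are of interest, with $s_n=0$ on all ridges not listed:

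- the *light bullet*, $s_0=1$;
- the *line soliton*, $s_n=1$ on every third ridge;
- the *dark-bright soliton*, $s_n=\mathrm{sgn}\,n$ at $n=\pm2,\pm5,\pm8,\dots$

The last pattern is

$$\cdots\;-\;0\;0\;-\;0\;0\;-\;0\;0\;0\;+\;0\;0\;+\;0\;0\;+\;\cdots$$

Its central ridge is exactly empty. On the two sides it converges exponentially to line solitons that differ in phase by $\pi$.

We call a soliton spectrally stable if its linearised evolution in $t$, taken in the co-moving frame on square-integrable perturbations, has no spectrum with a nonzero growth rate.

**Result 3 (stability).** *Let $5/16\le r\le1/3$. For all sufficiently small $\varepsilon,h>0$, the light bullet, the line soliton and the dark-bright soliton are spectrally stable. For each $M\geq1$, and all but finitely many $r$ in this interval, the same holds for the finite-energy dark-bright soliton with $M$ bright ridges on each side of the notch.*

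The mechanism is as follows. Each pulse has two soft degrees of freedom, its phase and its delay, and their effective masses have opposite signs. A frequency-independent coupling gives both a stiffness of the same sign, so one of them is unstable. Pulses $d$ ridges apart instead interact through the dark ridges between them. A dark ridge responds at scaled frequency offset $p$ with amplitude $G=(1+p^2)^{-1}$. Summing the shortest paths gives a coupling $\varepsilon^d\chi_d$, where

$$\chi_3=G^2-2rG,\qquad \chi_4=-G^3+3rG^2-r^2G. \tag{5}$$

In the stated interval these functions change sign within the pulse spectrum. The phase mainly samples the centre of the spectrum and the delay samples its wings. Each can therefore receive a stiffness of the sign it needs, both in the background ($d=3$) and across the notch ($d=4$).

In a given array $r=C_2h^2/(\ell C_1^2)$, so the stability interval selects a range of pulse energies. The smallness conditions become $\ell C_1^2\ll C_2\ll C_1$. Weaker coupling lowers the energy without limit, with the usual increase of pulse duration as $1/h$. We have not evaluated how small $\varepsilon$ and $h$ must be, and we do not treat losses or nonlinear stability. The results are statements about Eqs. (1) and (3), and do not constitute a new measured threshold.

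In conclusion, exponentially localised dark-bright solitons of low energy are forbidden in a polariton slab but exist in a uniform ridge array. Interference between first- and second-neighbour tunnelling makes them spectrally stable on an infinitely wide background, without pumping and without pinning their arrival time.

## Methods

Below, $C$ denotes constants independent of $\varepsilon$ and $h$, and $\delta=\varepsilon+h$.

### Absence of dark-bright solitons in the slab

We may assume $\eta<\sigma$. Let $X=(U,V)(x+1,y)-(U,V)(x,y)$, and let $f$ be the same difference of $|V|^2V$. Then

$$|X|\le Ce^{-\eta(|x|+|y|)},\qquad |f|\le Ce^{-2\eta|y|}|X|.$$

Let $P$ and $K$ be the wavenumbers conjugate to $x$ and $y$. Fourier transforming in $x$ gives

$$-i\partial_yX=\mathsf MX+\binom0f,\qquad \mathsf M=\begin{pmatrix}-m&1\\-1&2c\end{pmatrix},\qquad m=P^2-\beta P. \tag{6}$$

The eigenvalues of $\mathsf M$ are $K_\pm=2c-e^{\mp i\vartheta}$, where $m+2c=2\cos\vartheta$. The bound on $\beta$ gives $m+2c\ge-2c$. Hence $|\mathrm{Im}\,K_\pm|<\sigma$ exactly when $m>0$. In that case $\vartheta$ is imaginary or lies in $(-\theta,\theta)$.

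Suppose that $e^{\rho|y|}X\in L^2(\mathbb R^2)$ for some $0<\rho<\sigma$, as holds for $\rho=\eta/2$. By interpolation with the decay in $x$, the full transform $\hat f(P,K)$ is analytic near every point with $P$ real and $|\mathrm{Im}\,K|<\rho+2\eta$.

Both roots $P(\vartheta)$ of $m+2c=2\cos\vartheta$ are analytic near $(-\theta,\theta)$. For imaginary $\vartheta$, both $P$ and $K_\pm$ are real. There $\hat f=\det(K-\mathsf M)\hat X_1$ vanishes, because $\hat X$ is continuous. Analytic continuation through $\vartheta=0$ now gives

$$\hat f(P,K_\pm)=0\quad\text{whenever } m>0\text{ and }|\mathrm{Im}\,K_\pm|<\rho+2\eta. \tag{7}$$

If $\rho+2\eta\le\sigma$, we can improve $\rho$. Put $\rho_1=\rho+3\eta/2$.

- Where $|\mathrm{Im}\,K_\pm|\le\rho_1$, Eq. (7) gives $\int e^{-i\mathsf My}(0,f)^Tdy=0$ for almost every $P$. The unique $L^2$ solution of Eq. (6) can then be integrated inwards from either infinity. Since $\|e^{i\mathsf My}\|\le C(1+|y|)e^{\rho_1|y|}$ uniformly in these $P$, it inherits the weight $e^{(\rho+2\eta)|y|}$ from $f$.
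- The remaining $P$ form a bounded set, on which the Green function of Eq. (6) is bounded by $Ce^{-\rho_1|y|}$.

Young's inequality gives $e^{(\rho+\eta)|y|}X\in L^2$. After finitely many steps we reach $\rho+2\eta>\sigma$. Letting $P\to0$ in Eq. (7) then gives $\hat f(0,e^{\pm i\theta})=0$.

On the other hand, integrating the difference $f$ over $x$ gives

$$\hat f(0,K)=\big(e^{i\phi_+-iKy_+}-e^{i\phi_--iKy_-}\big)(K^2-2cK+1)\hat U_\theta(K).$$

The tails of Eq. (2) give $\hat U_\theta$ simple poles at $K=c\pm i\sigma$, which cancel the zeros of the quadratic. The first bracket must therefore vanish at these points. Comparing moduli gives $y_+=y_-$, and then $e^{i\phi_+}=e^{i\phi_-}$. This proves Result 1.

### Construction of the array solitons

We continue from uncoupled ridges, following the idea of MacKay and Aubry [10]. Put $p=-i\partial_Y$ and $q=p-h\Gamma$. Equation (3) becomes

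$$W=(1+hq)Z,\qquad [q^2+(1+\Gamma)(1+hq)]Z=|W|^2W,$$

so that

$$TW=|W|^2W,\qquad T=\frac{q^2}{1+hq}+1+\Gamma. \tag{8}$$

Let $\mathcal X$ be the algebra with norm $\sup_n\sum_\pm\|e^{\pm Y/2}W_n\|_{H^1}$. Replace $\Gamma$ by a complex number $\gamma$ with $|\gamma|\le1/2$, and take $|\mathrm{Im}\,p|\le1/2$. The square bracket above equals $p^2+1+\gamma+O(h)(1+|p|)$, while $|p^2+1+\gamma|\ge(\mathrm{Re}\,p)^2+1/4$. The symbols of its inverse and of $T^{-1}$ are thus analytic, and both equal $(p^2+1+\gamma)^{-1}+O(h)$ uniformly. Expansion in powers of $\Gamma$ shows that both operators are analytic in small complex $\varepsilon$. For real $\varepsilon$ they equal $G+O(\delta)$, on $\mathcal X$ and on $L^2(\mathbb R;\ell^2)$.

Write $W^\sharp(Y)=W(-Y)$ and consider $W=T^{-1}(W^2W^\sharp)$. At $\varepsilon=h=0$ it is solved by $s_nQ$. Its linearisation is the identity on dark ridges. On bright ridges it is $GL_+$ on even functions and $GL_-$ on odd functions, where

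$$L_+=p^2+1-3Q^2,\qquad L_-=p^2+1-Q^2.$$

The kernels of $L_+$ and $L_-$ are spanned by $Q'$ and $Q$, which have the opposite parities. Since $GL_\pm$ are compact perturbations of the identity, the linearisation is invertible, uniformly in the pattern.

The contraction principle gives a locally unique solution satisfying Eq. (4). It is analytic in $\varepsilon$ and differs by $O(h)$ from its value at $h=0$. For real $\varepsilon$, uniqueness gives $W^\sharp=\overline W$, so Eq. (8) holds. Uniqueness also transfers the symmetries of the pattern to $W$. In particular, an odd pattern has $W_0=Z_0=0$. This proves Result 2.

We shall use a *locality* property of the construction. At $\varepsilon=0$ all operators are diagonal in $n$, and a hop over $d$ ridges costs $\varepsilon^d$. The coefficient of $\varepsilon^k$ in $W_n$ therefore depends only on the pattern within distance $k$ of $n$. By Cauchy's estimate, patterns that agree within distance $k$ of $n$ give profiles $W_n$ that differ by $O((C\varepsilon)^{k+1})$. This gives the exponential convergence to the background, and finite energy for finite patterns.

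### Linearised problem

Perturb $W$ and $\overline W$ by $w_1(Y)e^{-ih^2\mu\tau}$ and $w_2(Y)e^{-ih^2\mu\tau}$. Eliminating the photon field gives $(\mathcal L+\mu J)w=0$, where $J=\mathrm{diag}(1,-1)$ and

$$\mathcal L=\mathcal T-\mathcal V,\qquad \mathcal T=\begin{pmatrix}T&0\\0&\overline T\end{pmatrix},\qquad \mathcal V=\begin{pmatrix}2|W|^2&W^2\\\overline W^2&2|W|^2\end{pmatrix}.$$

Here $\overline T$ is $T$ with $p\to-p$. The operator $\mathcal L$ is self-adjoint on $L^2(\mathbb R;\ell^2)^2$. We shall prove that $\mathcal L+\mu J$ is invertible for every nonreal $\mu$.

This suffices for evolution in $t$. Indeed $\tau=(1-\alpha_0)\Delta t-\alpha_0y$, so that evolution corresponds to the norm $\|e^{i\alpha h\mu Y}w\|$ with $\alpha=\alpha_0$. Take $\mathrm{Im}\,\mu>0$ and put $B=1+hq$. A zero of the symbol of $T+\mu$ requires $\mathrm{Im}(B+B^{-1})=-h^2\mathrm{Im}\,\mu$. In the weighted space, with $0\le\alpha<1$,

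$$\mathrm{Im}(B+B^{-1})\ge\mathrm{Im}\,B=-\alpha h^2\mathrm{Im}\,\mu,$$

so there is no zero. The second component and the case $\mathrm{Im}\,\mu<0$ are treated in the same way. The free Green function is therefore the same for all $0\le\alpha\le\alpha_0$.

Since $\mathcal V=O(e^{-|Y|})$, some power $\mathcal K^k$ of $\mathcal K=(\mathcal T+\mu J)^{-1}\mathcal V$ maps each of these spaces into every other. The identity

$$(1-\mathcal K)^{-1}=\sum_{i<2k}\mathcal K^i+\mathcal K^k(1-\mathcal K)^{-1}\mathcal K^k$$

then transfers invertibility from $\alpha=0$ to $\alpha=\alpha_0$.

### Spectrum away from the origin

The upper polariton branch makes $\mathcal L$ unbounded below, and this can cause oscillatory instabilities of gap solitons [11]. As in the work of Boussaïd and Comech on the Soler model [12], we treat the band edges separately. Fix a small $\mu_0>0$. We show that, for small $\delta$ and any pattern, there is no nonreal spectrum with $|\mu|\ge\mu_0$.

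Suppose otherwise. After replacing $\mu$ by $\bar\mu$ if necessary, there are unit vectors $w$ for which $(\mathcal L+\mu J)w$ is arbitrarily small at fixed $\varepsilon,h,\mu$. The norms $\||W|w\|$ stay away from zero, because $\mathcal T+\mu J$ is invertible. The residual can thus be made smaller than every error term below, and we omit it.

*Away from the band edges.* Diagonalise $\Gamma$, with eigenvalue $\gamma$, and put $E=-\mu-1-\gamma$. The symbol of $(T+\mu)^{-1}$ is $(1+hq)/(q^2-hEq-E)$. Its denominator has discriminant $\mathcal D=E(4+h^2E)$. Partial fractions, together with $(2+h^2E)^2=4+h^2\mathcal D$, bound its integral kernel by

$$2h+2|\mathcal D|^{-1/2},\qquad\text{where } |\mathcal D|\ge2\min\big(|E|,|E+4h^{-2}|\big). \tag{9}$$

The same bound holds for $\overline T-\mu$, with $E=\mu-1-\gamma$. Now $w=(\mathcal T+\mu J)^{-1}\mathcal Vw$ and $|W_n|\le Ce^{-|Y|/2}$. For small $h$ this is contradictory unless $\mu$ lies within a fixed distance $R$ of $0$ or of $\pm4h^{-2}$.

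*An auxiliary inequality.* Let $V_*=4\,\mathrm{sech}^2Y+e^{-|Y|}/20$ and $\|f\|_*^2=\int|f|^2/V_*$. Since $\max Y\,\mathrm{sech}\,Y<0.663$, we have $Y^2V_*<1.8$. We claim that, for nonreal $E$ in a bounded set, there is a constant $A$ such that

$$\mathrm{Re}\,I+A|\mathrm{Im}\,I|\ge-0.95\|f\|_*^2,\qquad I=\langle(p^2-E)^{-1}f,f\rangle. \tag{10}$$

If not, there are $f_j$ with $\|f_j\|_*=1$ and $E_j$ with $\mathrm{Im}\,E_j>0$ such that $\mathrm{Re}\,I_j+j\,\mathrm{Im}\,I_j<-0.95$. Pass to a subsequence with $E_j\to E$ and $f_j\to f$ weakly. The resolvent kernel is $ie^{i\kappa_j|Y-Y'|}/2\kappa_j$, with $\kappa_j=\sqrt{E_j}$ in the first quadrant.

If $E\ne0$, the weighted kernels converge in Hilbert-Schmidt norm. Hence $I_j\to I$, with $\mathrm{Im}\,I=0$ and $I\le-0.95$. For nonreal $E$ the first condition forces $f=0$, and for $E<0$ we have $I\ge0$. For $E=\kappa^2>0$ it forces $\hat f(\pm\kappa)=0$, and then

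$$I\ge-\int_{-\kappa}^{\kappa}\frac{|\hat f|^2dp}{\kappa^2-p^2}\ge-\frac12\int|\hat f'|^2dp=-\frac12\int Y^2|f|^2dY\ge-0.9 .$$

The middle step is the ground-state inequality for the positive function $\varphi=\kappa^2-p^2$, which satisfies $-\varphi''=2\varphi/(\kappa^2-p^2)$. Each case is contradictory.

If $E=0$, then

$$I_j=\frac{i}{2\kappa_j}\Big|\int f_j\Big|^2-\frac12\iint|Y-Y'|f(Y)\overline{f(Y')}+o(1).$$

The first term lies in the closed first quadrant, and the assumed inequality keeps it bounded. Thus $\int f=0$, and the second term equals $\int|\hat f|^2p^{-2}dp\ge0$. This contradiction proves Eq. (10).

*The upper band edge.* Let $|\mu-4h^{-2}|\le R$. The opposite sign follows by exchanging components. Equation (9), applied to the second component, gives $\|Ww_2\|\le Ch\|Ww_1\|$. Put

$$f=(T+\mu)w_1=2|W|^2w_1+W^2w_2.$$

By Eq. (4), $2|W_n|^2\le V_*$ for small $\delta$. Therefore

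$$\|f\|_*^2\le(2+Ch)\|Ww_1\|^2,\qquad -\langle(T+\mu)^{-1}f,f\rangle=-[2+O(h)]\|Ww_1\|^2. \tag{11}$$

The substitution $q=-2/h-k$ is a modulation and a reflection, so it preserves $\|\cdot\|_*$. It turns $-(T+\mu)$ into $k^2/(1+hk)-E$, where now $E=\mu-4h^{-2}+1+\gamma$ is bounded. The poles of the inverse are at $k_\pm=\pm\sqrt E+O(h|E|)$, on opposite sides of the real axis. By the residue formula, its kernel differs from that of $(k^2-E)^{-1}$ by at most $Ch(1+|Y-Y'|)$.

We apply Eq. (10) for each $\gamma$ and integrate. The imaginary parts all have one sign, because $\mathrm{Im}\,E=\mathrm{Im}\,\mu$. With Eq. (11) this gives $-2+O(h)\ge-1.9$, which is false for small $h$.

*The range $\mu_0\le|\mu|\le R$.* Let the subscript $0$ denote $\varepsilon=h=0$. We use Weinstein's theorem [13] for the one-dimensional cubic Schrödinger soliton. It states that the generalised kernel is four-dimensional, that $L_+$ is coercive on $\{Q,YQ\}^\perp$, and that $L_-$ is coercive on $\{Q',Q+YQ'\}^\perp$. Applied ridge by ridge, it makes $\mathcal L_0$ coercive on $\ker\mathcal P_0$. Here $\mathcal P$ is the Riesz projection of $J\mathcal L$ for the disc $|\mu|<\mu_0/2$.

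As $\delta\to0$, both $\mathcal T^{-1}$ and $\mathcal V$ converge in norm, and hence so does $\mathcal P$. Our vector satisfies $\mathcal Pw=0$. Since $\mu$ is nonreal, it also satisfies $\langle Jw,w\rangle=\langle\mathcal Lw,w\rangle=0$. The vector $g=\mathcal Tw=(\mathcal V-\mu J)w$ is bounded, so $\tilde w=\mathcal T_0^{-1}g=w+o(1)$. It follows that

$$\|\tilde w\|\to1,\qquad \mathcal P_0\tilde w\to0,\qquad \langle\mathcal L_0\tilde w,\tilde w\rangle\to0,$$

which contradicts coercivity.

### Reduction to phases and delays

For $|\mu|<\mu_0$ we reduce the problem to the soft modes, as is done for lattice solitons in Ref. [14]. Number the bright ridges $n_j$ in increasing order. On ridge $n_j$ take the two vectors

$$s_{n_j}\,i(Q,-Q)/\sqrt2,\qquad s_{n_j}(Q',Q')/\sqrt2 .$$

Together these span $\ker\mathcal L_0$. Let $\Pi$ be the orthogonal projection onto this kernel. For small $\mu_0$ and $\delta$, the operator $\mathcal L+\mu J$ is invertible exactly when

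$$\mathsf F=\big[\Pi(\mathcal L+\mu J+\Pi)^{-1}\Pi\big]^{-1}-1$$

is invertible on the range of $\Pi$. At $h=0$ this is the usual Schur complement. We represent $\mathsf F$ by the $2\times2$ blocks $\mathsf F_{jl}$ of its form in the above basis.

The map $(w_1,w_2)\mapsto(w_2^\sharp,w_1^\sharp)$ commutes with $\mathcal L$, reverses $J$ and equals $-1$ on the range of $\Pi$. Thus $\mathsf F$ is even in $\mu$. Self-adjointness and the symmetry $(w_1,w_2)\mapsto(\bar w_2,\bar w_1)$ make its Taylor coefficients real and symmetric.

The identities $L_+(Q+YQ')=-2Q$ and $L_-(YQ)=-2Q'$ give $\langle L_+^{-1}Q,Q\rangle=-1$ and $\langle L_-^{-1}Q',Q'\rangle=1$. Second-order perturbation in $\mu$ then yields

$$\mathsf F=\mathsf A+\mu^2\mathsf N(\mu^2),\qquad \mathsf N=\Sigma+O(\delta+|\mu|^2),\qquad \Sigma=\mathrm{diag}(1,-1). \tag{12}$$

The bounded vectors $i(W,-\overline W)/\sqrt2$ and $(W',\overline W')/\sqrt2$ are annihilated by $\mathcal L$, so their projections are annihilated by $\mathsf A$. We use these projections as a new basis on each bright ridge. This real change of basis is $1+O(\delta)$, and it gives $\sum_l\mathsf A_{jl}=0$. For the light bullet it follows that $\mathsf A=0$, and Eq. (12) proves stability.

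The locality argument applies to $\mathsf F$, with $\overline W$ replaced by $W^\sharp$ for complex $\varepsilon$. In particular $\mathsf F_{jl}=O((C\varepsilon)^{|n_j-n_l|})$. For successive bright ridges at distance $d$, only monotone paths contribute at order $\varepsilon^d$. At $h=\mu=0$, each intermediate ridge supplies a factor $-G$ and each double step a factor $r$. This gives Eq. (5), and

$$\mathsf A_{j,j+1}=\varepsilon^d\big[s_{n_j}s_{n_{j+1}}\mathrm{diag}\big(\langle\chi_dQ,Q\rangle,\langle\chi_dQ',Q'\rangle\big)+O(\delta)\big]=4\varepsilon^d\big[\mathrm{diag}(a_d,-b_d)+O(\delta)\big]. \tag{13}$$

The product of signs is $+1$ for $d=3$ and $-1$ for $d=4$.

To evaluate $a_d$ and $b_d$, put $m_k=\langle G^kQ,Q\rangle/4$. The autocorrelation of $Q$ is $4Y/\sinh Y$. The kernels of $G$, $G^2$ and $G^3$ are $e^{-|Y|}$ multiplied by $1/2$, $(1+|Y|)/4$ and $(3+3|Y|+Y^2)/16$. In terms of the Riemann function $\zeta_R$,

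$$\int_0^\infty \frac{Y^ke^{-Y}}{\sinh Y}\,dY=\frac{k!\,\zeta_R(k+1)}{2^k}.$$

Hence, to six decimal places,

$$m_1=\frac{\zeta_R(2)}2=0.822467,\qquad m_2=\frac{\zeta_R(2)+\zeta_R(3)}4=0.711748,\qquad m_3=\frac{3m_2}4+\frac{3\zeta_R(4)}{32}=0.635279 .$$

Using $p^2G^k=G^{k-1}-G^k$, we obtain, for $5/16\le r\le1/3$,

$$\begin{aligned}
a_3&=m_2-2rm_1>0.16,\\
b_3&=2r(1-m_1)-(m_1-m_2)\in(0.0002,\,0.008),\\
a_4&=m_3-3rm_2+r^2m_1>0.014,\\
b_4&=-(m_2-m_3)+3r(m_1-m_2)-r^2(1-m_1)>0.009.
\end{aligned} \tag{14}$$

The $a_d$ decrease and the $b_d$ increase on this interval, so it is enough to check the endpoints.

Since $\|\mathsf A\|\le C\varepsilon^3$, Eq. (12) leaves only bounded values of $\zeta=\mu^2/4\varepsilon^3$ to consider. We must prove invertibility for those $\zeta\notin[0,\infty)$.

We pass from ridges to the links between them. Let $(Dx)_j=x_{j+1}-x_j$, with link $0$ at the notch. Then $\mathsf A=D^T\mathsf SD$, where

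$$\mathsf S_{jl}=\mathsf S_{lj}^T=-\sum_{i\le j,\ k>l}\mathsf A_{ik}\qquad(j\le l).$$

This definition is consistent at $j=l$. The zero row sums of $\mathsf A$ make $\mathsf S_{jj}-\mathsf S_{jj}^T$ independent of $j$, and this difference vanishes on a link of mirror symmetry.

By Eqs. (13) and (14), $\mathsf S$ can be inverted by a Neumann series about its block diagonal. For bounded operators, $1+XX'$ is invertible exactly when $1+X'X$ is. For $\zeta\neq0$, invertibility of $\mathsf F$ is therefore equivalent to that of

$$\mathsf H=D\mathsf BD^T-\zeta\mathsf C,\qquad \mathsf B=\Sigma\mathsf N^{-1}=1+O(\delta),\qquad \mathsf C=-4\varepsilon^3\Sigma\mathsf S^{-1}. \tag{15}$$

On background links $\mathsf C_{jj}=\mathrm{diag}(a_3^{-1},b_3^{-1})+O(\delta)$. At the notch $\varepsilon\mathsf C_{00}=\mathrm{diag}(a_4^{-1},b_4^{-1})+O(\delta)$. The off-diagonal part of $\mathsf C$ is $O(\varepsilon)$.

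### Stability of the line and dark-bright solitons

*Line soliton.* Here $\mathsf B$ and $\mathsf C$ are mirror-symmetric convolutions, with kernels $O((C\varepsilon)^{3|j-l|})$. They are thus analytic functions of $\Lambda=DD^T$, whose spectrum is $[0,4]$. On any fixed disc in $\Lambda$ they vary by $O(\varepsilon^3)$.

Because $a_3\ne b_3$, the symbol of $\mathsf B^{-1}\mathsf C$ is diagonalised by an analytic matrix $1+O(\delta)$. Its eigenvalues $e_i(\Lambda,\zeta)$, $i=1,2$, are real for real arguments. On a large fixed disc, the equation $\Lambda=\zeta e_i(\Lambda,\zeta)$ has a single root $\Lambda=\zeta_i(\zeta)$, with

$$\zeta_1=\zeta\,[a_3^{-1}+O(\delta)],\qquad \zeta_2=\zeta\,[b_3^{-1}+O(\delta)].$$

These maps are real on the real axis. They are injective, since their derivatives are close to positive constants. Hence $\zeta\notin[0,\infty)$ implies $\zeta_i\notin[0,\infty)$. Dividing out the roots gives

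$$\mathsf H_{\rm line}=\Phi_1\,\mathrm{diag}(\Lambda-\zeta_1,\Lambda-\zeta_2)\,\Phi_2. \tag{16}$$

Each $\Phi_i^{\pm1}$ is a constant matrix $1+O(\delta)$ plus a convolution with kernel $O(\varepsilon^3e^{-3|j-l|})$, by analyticity on that disc. Every factor in Eq. (16) is invertible, so the line soliton is stable.

*Dark-bright soliton.* By locality, the blocks of $\mathsf A$ and $\mathsf B$ differ from those of the line soliton by $O((C\varepsilon)^{\max(|n_j|,|n_l|)})$. Insert this in the Neumann series for $\mathsf S^{-1}$. Each step over $k$ links costs $(C\varepsilon)^{3k}$, while each visit to the notch gains only $C/\varepsilon$. Apart from $\mathsf C_{00}$, the blocks of $\mathsf B$ and $\mathsf C$ therefore differ from their line values by $O(\varepsilon e^{-2|j|-2|l|})$.

Let $E_0$ project onto link $0$, and let $\omega$ be multiplication by $e^{-|j|}$. The $\Phi_i$ commute with $D$ and $D^T$, so Eqs. (15) and (16) give

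$$\Phi_1^{-1}\mathsf H\Phi_2^{-1}=\mathsf H_0+\mathcal B^*\mathcal E\mathcal B,\qquad \|\mathcal E\|\le C\delta. \tag{17}$$

Here

$$\mathsf H_0=\mathrm{diag}_{i=1,2}(\Lambda-\zeta_i-k_i\zeta_iE_0),\qquad k_1=\frac{a_3}{\varepsilon a_4},\qquad k_2=\frac{b_3}{\varepsilon b_4},$$

$$\mathcal Bx=\big(\omega D^Tx,\ |\zeta|^{1/2}\omega x,\ |\zeta/\varepsilon|^{1/2}E_0x\big).$$

The three entries of $\mathcal B$ absorb, in order, the change in $\mathsf B$, the small changes in $\mathsf C$, and the error $O(\delta/\varepsilon)$ at the notch.

In either component write $\zeta_i=-(1-\lambda)^2/\lambda$ with $|\lambda|<1$. Since $\zeta_i$ is bounded, $|\lambda|$ is bounded below. The rank-one resolvent formula gives

$$(\mathsf H_0^{-1})_{jl}=\frac{\lambda\,(\lambda^{|j-l|}-\lambda^{|j|+|l|})}{1-\lambda^2}+\frac{\lambda\,\lambda^{|j|+|l|}}{(1-\lambda^2)(1+\nu)},\qquad \nu=k_i\frac{1-\lambda}{1+\lambda}.$$

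The first term has modulus at most $\min(|j|,|l|)$. In particular it vanishes on the notch link, so its contribution to $\mathcal B\mathsf H_0^{-1}\mathcal B^*$ is uniformly bounded.

The second term has rank one. The sequence $\lambda^{|j|}$ and its conjugate have images under $\mathcal B$ of squared norm at most $Ck_i|1-\lambda|^2$. This term therefore contributes at most $C|\nu|/|1+\nu|$. By Eq. (14), $k_i>0$, so $\mathrm{Re}\,\nu>0$ and $|\nu|\le|1+\nu|$.

Thus $\|\mathcal B\mathsf H_0^{-1}\mathcal B^*\|\le C$, uniformly as $\zeta$ approaches $[0,\infty)$. For small $\delta$, a Neumann series inverts Eq. (17). The dark-bright soliton is stable.

*Finite background.* With $M$ bright ridges on each side, $\mathsf H$ is a finite matrix that splits into mirror-even and mirror-odd sectors. Multiply its notch rows by $\varepsilon$ and let $\delta\to0$. Up to nonzero constants, the odd and even determinants converge to $\mathcal Q(\zeta)$ and $\zeta^2\mathcal Q(\zeta)$, where

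$$\mathcal Q(\zeta)=\prod_{l=1}^{M-1}(\zeta-a_3\Lambda_l)(\zeta-b_3\Lambda_l),\qquad \Lambda_l=4\sin^2\frac{\pi l}{2M}.$$

To resolve the two roots near zero, put $\zeta=\varepsilon\zeta'$ in Eq. (15) and eliminate the background links. The limiting determinant is $(2/M-\zeta'/a_4)(2/M-\zeta'/b_4)$.

In each sector all the limiting roots are positive and simple, unless $a_4=b_4$ or $a_3\Lambda_l=b_3\Lambda_{l'}$ for some $l,l'$. By monotonicity, each such equality excludes at most one value of $r$. For every other $r$, Rouché's theorem gives exactly one root near each limiting root, and no others in the bounded region considered. The determinants are real on the real axis, so each of these roots is real and positive. This completes the proof of Result 3.
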